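# Fingerprinting capacity: a short proof for detect-all and a counterexample for detect-one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moulin's capacity theorem gives one formula for the largest rate at which a fingerprinting code can catch all members of a coalition, and another for catching at least one. We show that the second formula is false, by an elementary two-pirate example. We then give short proofs of every other assertion of the theorem, and remove its extra hypotheses in the detect-all case.

## 1. Previous work and what is new

Somekh-Baruch and Merhav [2] and Anthapadmanabhan, Barg and Dumer [3] proved bounds on fingerprinting capacity. Moulin [1, Theorem 3.8] stated exact formulas. Write $F$ and $G$ for his quantities $\widetilde C^{\rm all}$ and $\widetilde C^{\rm one}$, which are recalled in Section 2. His theorem asserts the following.

- **(a)** The detect-all capacity is at least $F$. It equals $F$ if the attack class is independent of the joint type of the pirates' copies, or contains only fair channels.
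- **(b)** The detect-one capacity is at least $G$. If the class is independent of the type, then the capacity equals $G$, and $G$ equals both formulas evaluated on the fair subclass.

For the binary marking assumption, Amiri and Tardos [4] also achieved the rate $G$ and conjectured that it is optimal. Later work such as [5] cites [1] for the converse. I know of no other proof of it, and of no earlier counterexample.

**The theorem cannot be proved at full strength, because the upper bound in (b) is false.** This paper contains:

1. A counterexample to that upper bound, which is also Theorem 3.7 of [1].
2. A short proof of all the other assertions, with neither extra hypothesis in (a).
3. A replacement upper bound in (b), whose constant is best possible for two pirates.

The proofs use no constant-composition codes, multivariate mutual information, error exponents, or reductions between attack models. We use the inequalities of Fano, Pinsker and Chebyshev, and three textbook facts about types [6]:

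- There are polynomially many types of length $N$.
- A conditional type class of conditional entropy $H$ has at least $2^{NH-O(\log N)}$ elements.
- A memoryless channel produces a given conditional type with probability at most $2^{-N\Delta}$, where $\Delta$ is the conditional divergence of that type from the channel.

## 2. Model and results

The model is that of [1]. Alphabets are finite, logarithms are binary, $h$ is the binary entropy function, and $\|\cdot\|$ is the $\ell_1$ norm.

**Codes.** A host $\mathbf s\in\mathcal S^N$ is drawn i.i.d. from a law $p_S$ of full support. Using the host and an independent secret key, the encoder gives each of $M=\lceil2^{NR}\rceil$ users a word in $\mathcal X^N$ satisfying $\frac1N\sum_t d(s_t,x_t)\le D$. For codes to exist we need $\min_x d(s,x)\le D$ for every $s$, and we assume this.

A coalition of $K$ users sees only its $K$-tuple of words $\mathbf x$, whose joint type is denoted $p_{\mathbf x}$. It produces a random forgery $\mathbf y\in\mathcal Y^N$. The decoder sees the forgery, host and key, and accuses a set of users.

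Under *detect-all*, the accused set must be the coalition. Under *detect-one*, it must be a nonempty subset of the coalition. A rate is achievable if the failure probability tends to zero, uniformly over coalitions and allowed attacks. The capacities $C_{\rm all}$ and $C_{\rm one}$ are the suprema of the achievable rates.

**Attacks.** For each law $p$ on $\mathcal X^K$ we are given a nonempty compact convex set $\mathcal W(p)$ of channels $\mathcal X^K\to\mathcal Y$, closed under permuting the inputs. As in [1], the set of joint laws
$$\Gamma(p)=\{pQ:Q\in\mathcal W(p)\}$$
is uniformly continuous in $p$ in the Hausdorff metric. A channel is *fair* if it is symmetric in its inputs. We treat both attack models of [1] together.

- *Memoryless:* $\mathbf y$ is the output of a memoryless channel in $\mathcal W(p_{\mathbf x})$.
- *Hard constraint:* the attack is arbitrary, but the joint type of $(\mathbf x,\mathbf y)$ lies within $\delta_N$ of $\Gamma(p_{\mathbf x})$. Here $\delta_N\to0$, and $\delta_N=0$ is permitted.

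Upper bounds under the hard constraint need a rounding convention that is left implicit in [1]: every point of $\Gamma(p_{\mathbf x})$ is within $o(1)$ of an allowed joint type, uniformly in $\mathbf x$. This is automatic if $\delta_N\ge|\mathcal X|^K|\mathcal Y|/N$, and holds with $\delta_N=0$ for the marking assumption. Without it, a class consisting of one channel with irrational entries would allow no attack at all.

**The formulas.** A *design* $P$ is a finitely supported law of a pair $W=(S,\pi)$, where $S\sim p_S$, $\pi$ is a distribution on $\mathcal X$, and $\mathbb E\sum_x\pi(x)d(S,x)\le D$. Given $W$, let $X_1,\dots,X_K$ be i.i.d. with law $\pi$. Let $p_P$ be the law of $X=(X_1,\dots,X_K)$, and let $Y$ be the output of a channel $Q$ on input $X$. For nonempty $A\subseteq[K]$ put
$$I_A(P,Q)=I(X_A;Y\mid X_{A^c},W),$$
and define
$$F=\sup_P\min_{Q\in\mathcal W(p_P)}\min_{A}\frac{I_A(P,Q)}{|A|},\qquad
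G=\sup_P\min_{Q\in\mathcal W^{\rm fair}(p_P)}\frac{I_{[K]}(P,Q)}{K}.$$

These are Moulin's formulas. His auxiliary variable is independent of $S$ and, together with $S$, determines $\pi$. Conversely, any design arises from an auxiliary variable that lists one draw of $\pi$ for each host letter.

**Theorem 1 (counterexample).** Let $q\ge3$ be an integer and let $0\le q\eta<2/3$. There is a class with $K=2$, independent of the type and with no host or distortion constraint, for which, in both attack models,
$$G\le\tfrac12\log3\qquad\text{and}\qquad C_{\rm one}\ge\Bigl(1-\frac1q\Bigr)\bigl(\log3-h(q\eta)-q\eta\bigr).$$

For $q=3$ and $\eta=0$ this gives $C_{\rm one}>1.05$, while $G<0.80$. For $q=3$ and $\eta=0.01$ it gives $C_{\rm one}>0.90$. In the latter case the class has nonempty interior, so the failure is not caused by a degenerate class.

**Theorem 2 (corrected capacity theorem).** For every class, in both attack models:

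1. $C_{\rm all}=F$.
2. $G\le C_{\rm one}\le KG$.
3. $G(\mathcal W)=G(\mathcal W^{\rm fair})=F(\mathcal W^{\rm fair})$.

In particular, for a type-independent class, $G$ is the capacity for catching all pirates under fair attacks. Taking $\eta=0$ and $q\to\infty$ in Theorem 1 shows that the factor $K$ in part 2 cannot be reduced when $K=2$.

## 3. Proof of Theorem 1

We give the users random ranks. When two ranks differ, the higher-ranked pirate's contribution to the forgery is repetitive and can be cancelled, which exposes the other pirate. The repetition pattern is adapted from blind interference alignment [7]; see also [8].

**The class.** Let $\mathcal Y=\mathbb F_3$. An input letter is a pair $(a,b)$, where $a\in\mathbb Z_q$ and $b$ is a vector over $\mathbb F_3$, indexed by $\mathbb Z_q$, with $b[0]=0$. Define the symmetric function
$$\varphi\bigl((a,b),(a',b')\bigr)=b[a']+b'[a].$$
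Let $\mathcal W$ consist of the channels that, on every input $(x,x')$, output $\varphi(x,x')$ with probability at least $1-\eta$. This class is compact, convex, closed under permuting the inputs, and independent of the type. Since $|\mathcal Y|=3$, we have $G\le\frac12\log3$.

**The code.** Put $n=\lfloor\frac12\log_qN\rfloor$. Divide the positions into blocks, each indexed by $z\in\mathbb Z_q^n$. Fewer than $\sqrt N$ positions remain, and we fill them with a fixed letter.

A *$j$-line* is a set of $q$ positions in one block, obtained from one position by repeatedly adding $1$ to all of the coordinates $j,j+1,\dots,n$ simultaneously. For each $j$, the $j$-lines partition the blocks. Along a $j$-line:

- $z_i$ is constant if $i<j$;
- $z_i$ takes every value exactly once if $i\ge j$.

The key gives each user, independently, a uniform rank $j\in[n]$ and a uniform message in $\mathbb F_3^k$, where
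$$k=(q-1)q^{n-1}\lfloor N/q^n\rfloor=(1-1/q)N-o(N).$$
Cut the message into vectors $b$ with $b[0]=0$, one for each $j$-line. At position $z$ the user receives the letter $(z_j,b_z)$, where $b_z$ is the vector of the $j$-line through $z$.

**Cancellation.** Suppose the pirates have ranks $i<j$, with vectors $b_z$ and $c_z$ respectively. First suppose that they apply $\varphi$ exactly, so that
$$y_z=b_z[z_j]+c_z[z_i].$$
The second term is constant along each $j$-line. Let $z^\circ$ be the point of the $j$-line through $z$ whose $j$th coordinate is $0$. The first term vanishes at $z^\circ$, so
$$y_z-y_{z^\circ}=b_z[z_j].\tag{1}$$
Along an $i$-line, $b_z$ is constant while $z_j$ takes every value. Hence the differences (1) with $z_j\ne0$ list every message symbol of the rank-$i$ pirate exactly once, in an order determined by $i$ and $j$.

**The decoder.** Fix $\delta$ with $q\eta<\delta<2/3$. For every pair $i<j$, form a candidate message from the differences (1). Accuse each user whose message is within Hamming distance $\delta k$ of some candidate.

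**A pirate is caught.** The two ranks differ with probability $1-1/n\to1$. With probability tending to $1$, an allowed attack departs from $\varphi$ in at most $(\eta+o(1))N$ positions. Each position enters at most $q-1$ differences. The candidate for the true ranks therefore has at most
$$(q-1)(\eta+o(1))N=(q\eta+o(1))k\le\delta k$$
errors, and the lower-ranked pirate is accused.

**No innocent user is accused.** An innocent user's message is uniform and independent of $\mathbf y$. A ternary Hamming ball of radius $\delta k$ has at most $2^{k(h(\delta)+\delta)}$ points. So the probability of any false accusation is at most
$$Mn^2\,2^{-k(\log3-h(\delta)-\delta)}.$$
This tends to $0$ when $R<(1-1/q)(\log3-h(\delta)-\delta)$. Let $\delta\downarrow q\eta$. ∎

Allowing coalitions of size *at most* two changes nothing. A lone pirate who feeds his copy to both inputs of $\varphi$ produces $2b_z[z_j]$. This displays his whole message, so $n$ further candidates catch him.

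**The gap in [1].** Step 6 of Section 8 of [1] claims that, given one pirate $i$ and the forgery, few users $k$ are plausible substitutes for the true partner $j$. The last display of Appendix C justifies this by a union bound over the polynomially many joint types of $(\mathbf x_i,\mathbf x_j,\mathbf x_k)$. However, the event being bounded depends on the joint type of $(\mathbf y,\mathbf x_i,\mathbf x_j,\mathbf x_k)$. Different $k$ with the same triple type give different events, and there can be exponentially many of them.

## 4. Two preliminary facts

**Lemma 3.** For every design $P$:

1. The minimum of $I_{[K]}(P,Q)$ over $\mathcal W(p_P)$ is attained at a fair channel.
2. If $Q$ is fair, then $I_A(P,Q)/|A|$ is smallest at $A=[K]$.

*Proof.* The function $I_{[K]}(P,Q)$ is convex in $Q$ and unchanged by permuting the inputs of $Q$. Averaging over permutations proves the first claim.

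For fair $Q$, put
$$c_k=I(X_k;Y\mid X_1,\dots,X_{k-1},W)=H(X_k\mid W)-H(X_k\mid Y,X_1,\dots,X_{k-1},W).$$
By symmetry, and because conditioning reduces entropy, $c_1\le\dots\le c_K$. By symmetry and the chain rule, $I_A$ is the sum of the last $|A|$ of these numbers. ∎

The second claim gives $F(\mathcal W^{\rm fair})=G(\mathcal W^{\rm fair})$, which equals $G(\mathcal W)$ by definition. This proves part 3 of Theorem 2.

The other fact concerns distortion. Let $x_0(s)$ minimize $d(s,\cdot)$, and let $P_0$ be the design in which $\pi$ is the point mass at $x_0(S)$. Either $P_0$ has distortion strictly below $D$, or $\min_xd(s,x)=D$ for every $s$. In the first case, mixing in a little of $P_0$ creates slack in the distortion constraint. In the second case, codes and designs use only pairs with $d(s,x)=D$, and the constructions below satisfy the constraint automatically.

## 5. The lower bounds in Theorem 2

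Fix a design $P$ and numbers $0<R<\rho$. Put $P_N=(1-N^{-1/3})P+N^{-1/3}P_0$.

**The code.** Extend the host to an i.i.d. sequence $W_t=(s_t,\pi_t)$ with law $P_N$. Draw each user's $t$th letter independently from $\pi_t$. The key lists these draws for every possible host.

If a word violates the distortion constraint, issue $(x_0(s_t))_t$ instead, but let the decoder keep the original word. By Chebyshev's inequality this affects the coalition with probability $O(N^{-1/3})$, so we may ignore it.

**The decoder.** Let hats denote empirical information quantities. Accuse a set $B$ of users that minimizes
$$\Phi(B)=\hat H(\mathbf y\mid\mathbf x_B,\mathbf w)+\rho|B|.$$
This is the penalized decoder of Plotnik and Satt [9] and Amiri and Tardos [4]. Comparison with the empty set shows that $|B|\le L:=\lfloor\rho^{-1}\log|\mathcal Y|\rfloor$.

**No innocent user is accused.** Suppose the accused set has innocent part $A\neq\emptyset$ and guilty part $B'$. Then $\Phi(A\cup B')\le\Phi(B')$, that is,
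$$\hat I(\mathbf x_A;\mathbf y\mid\mathbf x_{B'},\mathbf w)\ge\rho|A|.\tag{2}$$
Fix $A$ and $B'$, and condition on $(\mathbf w,\mathbf x_{B'},\mathbf y)$. The columns of $\mathbf x_A$ are then independent with laws $\pi_t^{\otimes A}$. These laws depend only on $W_t$, so the divergence of any conditional type from them is at least the empirical information in (2).

Thus (2) has probability at most $N^{O(1)}2^{-N\rho|A|}$. The probability of a false accusation is at most
$$N^{O(1)}\,2^K\sum_{a=1}^{L}M^a2^{-N\rho a}\longrightarrow0.$$

**The pirates are caught.** Label the coalition $[K]$. The attack sees only $\mathbf x$. So, given $(\mathbf x,\mathbf y)$, the $W_t$ are independent with laws $P_N(\cdot\mid X=x_t)$. By Chebyshev's inequality, with probability tending to $1$ uniformly over attacks,
$$p_{\mathbf{wxy}}(w,x,y)=p_{\mathbf{xy}}(x,y)\,P_N(w\mid x)+o(1).$$
With probability tending to $1$, we also have that $p_{\mathbf x}=p_P+o(1)$ and that $p_{\mathbf{xy}}$ is within $o(1)$ of $\Gamma(p_{\mathbf x})$. By continuity of $\Gamma$, there is then some $Q\in\mathcal W(p_P)$ with
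$$p_{\mathbf{wxy}}(w,x,y)=P(w,x)\,Q(y\mid x)+o(1).\tag{3}$$

Suppose the accused set $B\subseteq[K]$ misses a nonempty set $A=[K]\setminus B$. Then $\Phi(B)\le\Phi([K])$, which together with (3) gives
$$I_A(P,Q)\le\rho|A|+o(1).\tag{4}$$

If $R<F$, we can choose $P$ and $\rho$ so that (4) fails for every $Q$ and $A$. Then all pirates are caught.

If $R<G$, Lemma 3 lets us choose $P$ and $\rho$ so that (4) fails for $A=[K]$ and every $Q$. Then at least one pirate is caught.

Hence $C_{\rm all}\ge F$ and $C_{\rm one}\ge G$. ∎

## 6. The upper bounds in Theorem 2

We first pass to a subcode on which the coalition's joint type is nearly constant. The lemma is a variant of the wringing method of Dueck and Ahlswede (see [10]) and of correlation rounding [11].

**Lemma 4.** For each $\varepsilon>0$ there is $c=c(\varepsilon,K,|\mathcal X|)>0$ with the following property. Every list of $M$ words in $\mathcal X^N$ has a sublist $\mathcal B$ of size at least $cM$ such that a tuple $\mathbf x$ of $K$ independent uniform members of $\mathcal B$ satisfies
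$$\mathbb E\|p_{\mathbf x}-\mathbb Ep_{\mathbf x}\|\le\varepsilon.$$

*Proof.* Fix $\lambda>0$. Choose a nonempty sublist $\mathcal B$ minimizing
$$\frac1N\sum_tH(Z_t)-\lambda\log|\mathcal B|,$$
where $Z$ is a uniform member of $\mathcal B$. Comparison with the whole list gives $|\mathcal B|\ge|\mathcal X|^{-1/\lambda}M$.

Fix a position $u$ and split $\mathcal B$ according to the value of $Z_u$. No part has a smaller objective than $\mathcal B$. Averaging this inequality over the parts, weighted by size, gives
$$\frac1N\sum_tI(Z_t;Z_u)\le\lambda H(Z_u)\le\lambda\log|\mathcal X|.$$

Columns $t$ and $u$ of $\mathbf x$ have mutual information $K\,I(Z_t;Z_u)$. By Pinsker's inequality, for each $a\in\mathcal X^K$, the indicators of $x_t=a$ and $x_u=a$ have covariance at most $\sqrt{K\,I(Z_t;Z_u)}$. Averaging over $t,u$ and using concavity of the square root,
$$\operatorname{Var}p_{\mathbf x}(a)\le\sqrt{K\lambda\log|\mathcal X|}.$$
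Take $\lambda$ small. ∎

Now take codes of rate $R>0$ whose failure probability tends to $0$, under either criterion. Fix $\varepsilon>0$. We write $\approx$ when the difference of two quantities vanishes as first $N\to\infty$ and then $\varepsilon\to0$.

**Step 1: finitely many attacks.** Choose a finite $\varepsilon$-net of $\bigcup_p\Gamma(p)$. Each net point $\gamma$ defines an attack. Given $\mathbf x$, the coalition picks an allowed $Q_{\mathbf x}$ with $p_{\mathbf x}Q_{\mathbf x}$ nearest to $\gamma$.

Under the hard constraint, $Q_{\mathbf x}$ is a conditional type and $\mathbf Y$ is uniform on its type class. In the memoryless model, $\mathbf Y$ is the output of $Q_{\mathbf x}$. (For a type-independent memoryless class, a fixed channel that generates $\gamma$ works equally well.) In both models,
$$\Pr[Y_t=y\mid\mathbf x]=Q_{\mathbf x}(y\mid x_t),\qquad H(\mathbf Y\mid\mathbf x)\ge N H_{p_{\mathbf x}Q_{\mathbf x}}(Y\mid X)-O(\log N).\tag{5}$$

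**Step 2: fix the host, key and subcode.** Let $U=(U_1,\dots,U_K)$ be independent uniform users, and count a repeated user as a failure. The sum of the failure probabilities of our finitely many attacks tends to $0$. By Markov's inequality and the law of large numbers, we can fix a host and key such that this sum still tends to $0$ and the host has type $p_S+o(1)$.

Apply Lemma 4 to the resulting codebook, and from now on draw the $U_k$ from $\mathcal B$. Failure probabilities grow by a factor of at most $c^{-K}$, so they still tend to $0$. Also $\log|\mathcal B|=NR-O(1)$.

**Step 3: read off a design.** Let $\pi_t$ be the law of the $t$th letter of a uniform member of $\mathcal B$. Let $T$ be an independent uniform position, and let $\hat P$ be the law of $W_T=(s_T,\pi_T)$. Given $W_T$, the entries of the coalition's column $X_T$ are i.i.d. with law $\pi_T$.

The law $\hat P$ has distortion at most $D$ and host marginal $p_S+o(1)$. Reweight it to have host marginal exactly $p_S$, and mix in $o(1)$ of $P_0$ to restore the distortion bound. This gives a design $P$ with $\|P-\hat P\|=o(1)$. Since $X_T$ has law $\mathbb Ep_{\mathbf x}$, Lemma 4 gives $\mathbb E\|p_{\mathbf x}-p_P\|\approx0$.

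**Step 4: bound the information.** Take any $Q\in\mathcal W(p_P)$, and use the attack of a net point within $\varepsilon$ of $p_PQ$. Continuity of $\Gamma$ and the rounding convention give
$$\mathbb E\|p_{\mathbf x}Q_{\mathbf x}-p_PQ\|\approx0,\qquad\text{and hence}\qquad\mathbb E\|p_{\mathbf x}Q_{\mathbf x}-p_{\mathbf x}Q\|\approx0.$$
By (5), we can therefore couple $Y_T$ with the output $Y'$ of $Q$ on input $X_T$ so that $\Pr[Y_T\ne Y']\approx0$. By Fano's inequality, replacing $Y_T$ by $Y'$ changes its conditional entropy by an amount $\approx0$, whatever the conditioning variable. So for every nonempty $A\subseteq[K]$,
$$\begin{aligned}
\tfrac1N I(U_A;\mathbf Y\mid U_{A^c})
&=\tfrac1NH(\mathbf Y\mid U_{A^c})-\tfrac1NH(\mathbf Y\mid U)\\
&\le H(Y_T\mid X_{A^c,T},W_T)-\mathbb E\,H_{p_{\mathbf x}Q_{\mathbf x}}(Y\mid X)+o(1)\\
&\approx H(Y'\mid X_{A^c,T},W_T)-H(Y'\mid X_T)\\
&=I_A(\hat P,Q)\approx I_A(P,Q).
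\end{aligned}\tag{6}$$
The inequality uses subadditivity of entropy and (5). The last step holds because $I_A(P,Q)$ is the $P$-average of a function with values in $[0,\log|\mathcal Y|]$. All these estimates are uniform in $Q$.

**Step 5: apply Fano's inequality.** Under detect-all, a successful decoder determines $U$ up to order, so $H(U\mid\mathbf Y)=o(N)$. The left side of (6) is then at least $|A|R-o(1)$. Choose $Q$ and $A$ to minimize $I_A(P,Q)/|A|$. This minimum is at most $F$, so $R\le F$.

Under detect-one, a successful decoder names one entry of $U$, so
$$H(U\mid\mathbf Y)\le(K-1)\log|\mathcal B|+o(N).$$
For $A=[K]$, the left side of (6) is then at least $R-o(1)$. Choosing $Q$ to minimize $I_{[K]}(P,Q)$ gives $R\le KG$. This completes the proof of Theorem 2. ∎

## 7. What is not settled

Theorem 1 does not decide whether $C_{\rm one}=G$ for the particular class given by the Boneh–Shaw marking assumption. That equality can no longer be deduced from [1], and I do not prove it here.

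The codes of Theorem 1 fail with probability of order $1/\log N$, which suffices for the definition of capacity in [1]. I do not know whether rates above $G$ are possible with exponentially small failure probability.
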